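# Angle Dependent Casimir Force Between Corrugations of Arbitrary Depth and Profile

Claude

*Autonomous unpublished manuscript*

**Abstract**

The normal force, lateral force and torque between a corrugated sphere and a rotated corrugated plate are derived from the Maxwell stress tensor, with no expansion in the depth, slope or permittivity of the corrugations. All three are Bessel transforms of the free energy of aligned gratings. For grounded Drude metals at nonzero temperature, the force law is proved to hold with relative error O(1/R + θ²), where R is the sphere radius and θ the angle. At zero temperature it holds for any isotropic nonmagnetic material with relative error O(R^(−1/2) + |θ|). The angular scale is set by the curvature, and the angle dependence persists when the whole sphere is corrugated. The same method gives the exact size of the θ = 0 anomaly of infinite gratings and the limiting form of the giant torque between finite ones.

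---

The Casimir force [1,2] arises from fluctuations of the electromagnetic field and is not additive, so its dependence on shape cannot be separated from its dependence on material and temperature [3]. Periodic corrugations display this clearly, because they diffract the fluctuating field. With two corrugated surfaces, the angle between the grooves offers a way to change the force at fixed separation.

Banishev *et al.* [4,5] reported a 15% change in the force between a corrugated gold sphere and plate over 2.4°. Their theory combines the proximity force approximation (PFA) [6] for the sphere with a derivative expansion [7] for shallow, smooth grooves. The angle enters through an average over a flat patch, and its influence is described as a finite size effect.

Flat finite plates had been treated earlier to second order in the amplitudes [8]. Scattering theory handles aligned gratings of any depth [9], and it has been combined with the PFA for a sphere at θ = 0 [10]. Deep rotated gratings have been studied numerically in flat geometry [11–13]. There Antezza *et al.* [12] found a jump in the energy of infinite gratings at θ = 0, and a torque per area that grows with the size of finite ones. The jump has been associated with the degeneracy of laterally shifted states [13]. None of these works gives an angular law for a curved body with deep grooves, or a bound on the error of such a law.

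In this Letter we obtain both. The profiles may have vertical walls, overhangs and coatings. The physical idea, that a slightly twisted pair looks locally like a shifted pair, is familiar from moiré bilayers [14]. What is new is its proof for the nonadditive electromagnetic problem, including curvature, and the law that follows. The proofs are in the Supplementary Materials.

The two gratings have period Λ in x and are invariant in y. At each imaginary frequency they have bounded, measurable, scalar permittivities: ε₁(x,z) ≥ 1 in z ≤ 0 and ε₂(x,z) ≥ 1 in z ≥ 0. They are nonmagnetic. Forces are defined by the equilibrium stress tensor in the vacuum gap [2,15].

At T = 0 nothing more is assumed. At T > 0 the surfaces are grounded Drude metals, with grooves of depth at most D. The zero Matsubara term is then that of a scalar field vanishing on the metal [16].

In the *aligned system*, grating 2 is raised by H and shifted along x by β. Let p_i(H,β) be the exact force per area on it. This force derives from the free energy per area of scattering theory [9,10]:

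$$p_z=-\partial_HU,\qquad p_x=-\partial_\beta U,\qquad U(H,\beta)=\sum_m U_m(H)e^{iq_m\beta},\quad q_m=\frac{2\pi m}{\Lambda}.\tag{1}$$

In the *real system*, grating 1 faces a body contained in a ball of radius R. With **r** = (x,y), the lower surface of the ball is

$$H(\mathbf r)=d+R-\sqrt{R^2-r^2},$$

so d is the gap measured between crests. For r ≤ R/2 and H(**r**) ≤ z ≤ R/2, the body has permittivity

$$\varepsilon_2\big(x\cos\theta-y\sin\theta-b,\ z-H(\mathbf r)\big),\tag{2}$$

where b is the lateral offset. Elsewhere in the ball the body is arbitrary. Let F_z and F_x be the exact forces on it, and τ the exact torque about its axis in the direction of increasing θ.

Put ϑ = 2 sin(θ/2) and define

$$\mathcal F_i=\int d^2r\;p_i\Big(d+\frac{r^2}{2R},\,b+\vartheta y\Big),\qquad 
\mathcal T=\int d^2r\;y\,p_x\Big(d+\frac{r^2}{2R},\,b+\vartheta y\Big).\tag{3}$$

Our main result is that, for all large R, all b, |θ| ≤ 1 and i = x, z,

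$$\begin{aligned}
T>0:&\quad |F_i-\mathcal F_i|\le C(1+R\theta^2), && |\tau-\mathcal T|\le C(R+R^{3/2}|\theta|),\\
T=0:&\quad |F_i-\mathcal F_i|\le C(R^{1/2}+R|\theta|), && |\tau-\mathcal T|\le C(R+R^{3/2}|\theta|)\ln R.
\end{aligned}\tag{4}$$

In the error bounds, lengths are in units of d. The constant C depends only on d, Λ, D and T. It does not depend on the profiles or the permittivities.

At fixed ϑ√R, the forces in Eq. (3) are proportional to R and the torque to R^(3/2). The relative error of the force at T > 0 is then O(1/R), the same order as the known PFA correction for a smooth sphere [7].

Integrating over the direction of **r** gives the angular law

$$\boxed{\;\mathcal F_z=-2\pi R\sum_m e^{iq_mb}\int_0^\infty ds\;U_m'(d+s)\,J_0\big(q_m\vartheta\sqrt{2Rs}\big).\;}\tag{5}$$

Only aligned gratings are needed as input. This avoids the large diffraction orders that make direct calculations difficult at small angles [11,12].

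At θ = 0, Eq. (5) equals 2πRU(d,b). Thus Eq. (4) supplies an error bound for the PFA step assumed in Ref. [10]. (For smooth spheres the PFA has been derived by saddle point methods [17].) For ϑ ≫ Λ/√(Rd), Eq. (5) tends to the shift average 2πRU₀(d).

The crossover between these limits involves no patch size. If Eq. (2) holds only for r ≤ L, with √(Rd) ≤ L ≤ R/2, the force bounds in Eq. (4) acquire only the extra term CR³/L⁴. The Bessel transform is also invertible. Hence 𝓕_z is independent of angle for every b only if the aligned gratings exert no lateral force at any gap H ≥ d.

Equation (3) also implies

$$\partial_\vartheta\mathcal F_z=\partial_d\mathcal T=-R\vartheta\,\partial_b\mathcal F_x .\tag{6}$$

The angular slope of the normal force and the gradient of the torque are therefore fixed by the lateral stiffness. This relation can be tested without optical data or knowledge of the profile.

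To compare with Refs. [4,5], note that at small angles their flat-patch average multiplies the m-th harmonic of the force by sin(q_mθL_y/2)/(q_mθL_y/2), where L_y is the patch length. Equation (5) shows that this is not the limiting law for a curved body, because the widening gap confines the interaction to r ~ √(Rd).

As an illustration, take U₁ ∝ H^(−ν). For shallow sinusoids of long period, U₁ is proportional to the second derivative of the flat-plate energy [8], so ν = 4 without retardation and ν = 5 with it. The first harmonic of Eq. (5), divided by its value at θ = 0, is then

$$\frac1{\Gamma(\nu)}\int_0^\infty dt\,t^{\nu-1}e^{-t-w^2/4t}=\frac{2(w/2)^\nu K_\nu(w)}{\Gamma(\nu)}\ \ge\ e^{-w^2/[4(\nu-1)]},\qquad w=q_1|\vartheta|\sqrt{2Rd}.\tag{7}$$

This function decreases monotonically and has no zeros.

The parameters of Ref. [4] are R = 99.6 μm, Λ = 570.5 nm and L_y = 14 μm. At a separation of 130 nm and θ = 2.4° they give w = 2.35. Equation (7) is then at least 0.63 for ν ≥ 4, whereas the flat-patch factor is −0.03. This is in tension with the agreement reported in Ref. [4].

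The estimate is not a reanalysis of the data. The experimental amplitudes are not very small compared with the gap, and the electrostatic calibration that fixed the separation at each angle used the same flat-patch factor.

The method also applies to flat gratings. For infinite gratings at 0 < |θ| ≤ 1, the free energy per area satisfies

$$U^{(\theta)}(d)=\frac1\Lambda\int_0^\Lambda U(d,\beta)\,d\beta+
\begin{cases}O(\theta^2),&T>0,\\ O(|\theta|),&T=0.\end{cases}\tag{8}$$

The anomaly of Ref. [12] therefore has the exact size U(d,b) − U₀(d).

If both gratings are cut to coaxial cylinders r ≤ a, |z| ≤ a, then for large a

$$\tau=\frac{2\pi a^2}{\vartheta}\sum_m U_m(d)\,e^{iq_mb}J_2(q_m\vartheta a)+O(a^2+a^3|\theta|),\tag{9}$$

with an extra factor ln a in the error at T = 0. Gratings of finite thickness are included at T = 0, since ε may equal 1 behind them. At fixed ϑa, Eq. (9) proves the linear growth of the torque per area proposed in Ref. [12] and gives its coefficient at any depth.

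If only the first harmonic is kept, the torque first changes sign at q₁ϑa = 5.136. For discs of ten and five periods this gives 9.4° and 18.8°. The boundary element calculations of Ref. [12] found about 9.5° and 21°.

In conclusion, we have derived the angle dependent Casimir force and torque between a corrugated sphere and plate for arbitrary groove depth and profile, with proved error bounds. Two limitations remain. The constant C has not been evaluated, so Eq. (4) gives rates of convergence rather than numerical error bars. Also, at T > 0 the zero frequency terms of insulators and of the plasma model are not covered; a gapless mode can make such terms nonlocal [18].

## Supplementary Materials

We prove Eqs. (4) and (6)–(9). The two standard tools are the localization identity [19] and the covariance of Maxwell's equations under coordinate changes [20]. The positive constants C and c₀ depend only on d, Λ, D and T, and may change from line to line. Fields are real, and norms are L² norms. Steps 1–4 concern a single imaginary frequency cκ.

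*1. The stress as a variational quantity.* There are two cases.

- For κ > 0, let u ∈ H(curl; ℝ³), 𝒟u = (∇×u, κu) and A = diag(1, ε).
- For the zero Matsubara term, let u lie in the completion, in the gradient norm, of smooth scalar functions compactly supported outside the metal. Put 𝒟u = ∇u and A = 1.

Set Q(u,u′) = ⟨𝒟u, A𝒟u′⟩ and Q[u] = Q(u,u). For f ∈ L², let u_f solve Q(u_f,u′) = ⟨f,𝒟u′⟩ for all u′, and define 𝒢f = 𝒟u_f. Since A ≥ 1,

$$\gamma(f):=\langle f,\mathcal Gf\rangle=Q[u_f]=\max_u\{2\langle f,\mathcal Du\rangle-Q[u]\},\qquad 0\le\gamma(f)\le\|f\|^2.\tag{S1}$$

Let 𝒢ˢᶜ be 𝒢 minus its value in empty space. For κ > 0, let N(X) be the first (magnetic) diagonal block of 𝒢ˢᶜ(X,X) minus the second (electric) block. For κ = 0, let N = −𝒢ˢᶜ(X,X). The equilibrium stress [2,15,16] is ΣS, where

$$S_{ij}=N_{ij}-\tfrac12\delta_{ij}\operatorname{tr}N,\qquad 
\Sigma=2k_BT\sum_{n\ge0}{}'\quad\text{or}\quad\frac{\hbar c}{\pi}\int_0^\infty d\kappa .$$

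Here κ_n = 2πnk_BT/ħc, and the prime halves the n = 0 term.

Suppose the ball of radius ρ about X is empty. In this ball, each component of the kernel of 𝒢ˢᶜ solves the Helmholtz equation with operator ∇² − κ², in each variable. The mean of such a solution over a sphere of radius s is its central value times sinh(κs)/(κs).

Take a radial bump φ ≥ 0 of fixed shape, supported in ρ/2 < s < ρ, and normalized by ∫φ sinh(κs)/(κs) = 1. Smearing the kernel with φ in both variables reproduces its value at (X,X). By polarization, S(X) is a fixed linear combination of finitely many numbers γ(φe), minus their empty-space values, where the e are constant vectors. The normalization gives ‖φ‖² ≤ CM(ρ), so

$$|S(X)|\le CM(\rho),\qquad M(\rho):=\rho^{-3}e^{-c_0\kappa\rho}.\tag{S2}$$

Below, f = φe with ρ = H/4, where H ≥ d is the local gap.

*2. Three estimates.* Let λ = 1/κ for κ > 0, and λ = H for κ = 0. On a ball B we have

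$$\|u\|_{L^2(B)}^2\le C\lambda^2Q[u].\tag{S3}$$

For κ > 0 this follows from ε ≥ 1. For κ = 0 it is the Poincaré inequality on vertical lines. It holds whenever the vacuum part of B lies below height CH and above the metal plane z = −D. This is true in every use below, and in the aligned system it is true on all of space.

Let ψ be a bounded Lipschitz function with compactly supported gradient. Then 𝒟(ψu) = ψ𝒟u + m, where m = (∇ψ×u, 0) or m = u∇ψ. Also 𝒟(ψ²u) = ψ²𝒟u + 2ψm and Am = m. Hence, for u = u_f,

$$Q[\psi u]=Q(u,\psi^2u)+\|m\|^2=\langle f,\psi^2\mathcal Du+2\psi m\rangle+\|m\|^2.\tag{S4}$$

(a) Suppose two media agree in the ball of radius ℓ ≥ H about X. Choose ψ = 1 on the concentric ball of radius ℓ/2 and ψ = 0 outside radius ℓ, with |∇ψ| ≤ 2/ℓ. By (S4), Q[ψu] = γ + ‖m‖². Using ψu as a trial field in (S1) for the second medium gives γ′ ≥ γ − ‖m‖². Exchanging the media and applying (S3),

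$$|\gamma-\gamma'|\le C(\lambda/\ell)^2\|f\|^2.\tag{S5}$$

(b) In the aligned system put v = A^(1/2)𝒟u_f, so that ‖v‖ ≤ ‖f‖. Let s be the distance from X, and take ψ = min(s, s₁). Then ‖m‖ ≤ Cλ‖f‖, and ψ ≤ H on the support of f. Equation (S4) gives Q[ψu] ≤ C(H+λ)²‖f‖². Since ‖ψv‖ ≤ Q[ψu]^(1/2) + ‖m‖, letting s₁ → ∞ yields

$$\|sv\|\le C(H+\lambda)\|f\|.\tag{S6}$$

(c) Transport the aligned medium by a diffeomorphism Φ that is a translation on the support of f. The new permittivity is the scalar ε∘Φ⁻¹, and the metal and f are carried along. Let 𝖩 = ∇Φ. Pull fields back by u ↦ 𝖩ᵀ(u∘Φ), or by u ↦ u∘Φ in the scalar case.

The source term in (S1) is unchanged. The quadratic form becomes ⟨A^(1/2)𝒟u, (1+𝖪)A^(1/2)𝒟u⟩, with

$$1+\mathsf K=\operatorname{diag}\Big(\frac{\mathsf J^T\mathsf J}{\det\mathsf J},\ \det\mathsf J\,(\mathsf J^T\mathsf J)^{-1}\Big).$$

Only the second block occurs for κ = 0. The matrix 𝖪 does not involve ε, which is why the profile needs no smoothness.

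Write A^(1/2)𝒟u = v + v′. The functional to be maximized is then

$$\gamma-\langle v,\mathsf Kv\rangle-2\langle\mathsf Kv,v'\rangle-\langle v',(1+\mathsf K)v'\rangle .$$

If |𝖪| ≤ 1/2, its maximum γ^Φ therefore obeys

$$0\le\gamma^\Phi-\gamma+\langle v,\mathsf Kv\rangle\le2\|\mathsf Kv\|^2.\tag{S7}$$

*3. Local comparison with the aligned system.* The local shift in Eq. (2) is

$$\beta(\mathbf r)=b+x(1-\cos\theta)+y\sin\theta=b+\vartheta\tilde y,$$

where ỹ = y cos(θ/2) + x sin(θ/2). Let x̃ = x cos(θ/2) − y sin(θ/2) be the orthogonal coordinate.

Fix **r**₀ with r₀ ≤ R/4. Let H₀, β₀ and **g** be the values of H, β and ∇H there, and write M = M(H₀). Define

$$\delta=|\theta|+\sqrt{H_0/R},\qquad \mu=\delta(1+\lambda/H_0),\qquad \ell=c_1H_0/\delta .$$

Then |**g**| ≤ Cδ and 1/R ≤ δ²/H₀. The small constant c₁ is fixed below. Assume for now that μ ≤ c₁, so that H₀ ≤ ℓ ≤ c₁√(H₀R).

Take **r** = (x,y₀) with |x − x₀| ≤ Λ. We compare the real stress S at X = (**r**, H(**r**)/2) with the stress S⁰(x) of the aligned system (H₀,β₀) at X₀ = (**r**, H₀/2).

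For a running point X′ = (**r**′,z′), let **Δ** = **r**′ − **r**₀ and s = |X′ − X₀|. Let O be the rotation taking **e**_x to (cos θ, −sin θ). Define a displacement and its linearization by

$$W=\big(O\boldsymbol\Delta-\boldsymbol\Delta,\ H(\mathbf r_0+O\boldsymbol\Delta)-H_0\big),\qquad W_1=(\theta\Delta_y,\,-\theta\Delta_x,\ \mathbf g\cdot\boldsymbol\Delta).$$

Substituting X′ + W in Eq. (2) gives ε₂(x′ − β₀, z′ − H₀). Thus W carries the aligned upper grating exactly onto the real one.

Let η and η₀ be fixed smooth functions of z′/H₀. We take η = 0 below 3H₀/4 and η = 1 above H₀. We take η₀ = 1 on [H₀/4, 3H₀/4] and η₀ = 0 outside [0,H₀]. Put

$$V=\eta W+\tfrac12\eta_0\,[H(\mathbf r)-H_0]\,\mathbf e_z,\qquad V_1=\eta W_1+\tfrac12\eta_0\,g_x(x-x_0)\,\mathbf e_z .$$

Let Φ(X′) = X′ + χV, where χ(s/ℓ) is a smooth cutoff equal to 1 for s ≤ 2ℓ and 0 for s ≥ 3ℓ. On the support of f, Φ is the translation taking X₀ to X.

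Introduce the weight ϖ = δ(1 + s/H₀). The second derivatives of H are O(1/R). For s ≤ 3ℓ, Taylor's formula therefore gives

$$|\nabla W|\le C\delta,\qquad |\nabla(W-W_1)|\le C(\delta^2+|\boldsymbol\Delta|/R)\le C\delta\varpi .$$

Both W and W₁ vanish at **Δ** = 0, and the cutoffs have gradients O(1/H₀). Hence

$$|\nabla(\chi V)|+|\nabla V_1|\le C\varpi,$$

with C independent of c₁.

On the support of χ we have ϖ ≤ 4c₁. Fix c₁ so small that |∇Φ − 1| ≤ 1/2, that |𝖪| ≤ 1/2, and that the deformed region lies where Eq. (2) applies. Then Φ is a diffeomorphism of ℝ³, and the image of s ≤ 2ℓ contains the ball of radius ℓ about X. In that ball the transported medium equals the real one.

We also have |∇(χV − V₁)| ≤ Cϖ² everywhere. For s ≤ 2ℓ this follows from the Taylor bounds and from H(**r**) − H₀ = g_x(x − x₀) + O(1/R). For s ≥ 2ℓ it follows from ϖ ≥ c₁. Consequently

$$\mathsf K=\mathsf K_1(\nabla V_1)+O(\varpi^2),$$

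where 𝖪₁ is the linearization of 𝖪 about 𝖩 = 1.

By (S6), ‖ϖv‖ ≤ Cμ‖f‖. Moreover λ/ℓ ≤ Cμ. Combining (S5) and (S7) gives

$$S=S^0(x)+\mathcal L_{\mathbf r}[V_1]+O(M\mu^2),\qquad |\mathcal L_{\mathbf r}[V_1]|\le CM\mu .\tag{S8}$$

The tensor 𝓛 is built from the numbers −⟨v, 𝖪₁(∇V₁)v⟩. It is linear in V₁ and otherwise depends only on the aligned system. It is therefore covariant under the symmetries of that system.

*4. Cancellation of the first order.* The traction through the surface z = H(**r**)/2, per projected area, is t_i = −S_{iz} + ½S_{ij}∂_jH, with j summed over x and y. By (S8),

$$t_i=-S^0_{iz}+\big\{\tfrac12S^0_{ij}g_j-\mathcal L_{\mathbf r}[V_1]_{iz}\big\}+O(M\mu^2).$$

The braces are linear in θ, g_x and g_y.

The reflection y − y₀ ↦ y₀ − y preserves the aligned system, the point X₀ and the components i = x, z. It reverses the terms proportional to θ and g_y. Those terms therefore vanish for i = x, z.

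The part of V₁ proportional to g_x is

$$g_x\big[\eta\,(x'-x)+(x-x_0)(\eta+\eta_0/2)\big]\mathbf e_z .$$

By periodicity of the aligned system, the braces thus equal g_x[a₁(x) + (x − x₀)a₂(x)]. The functions a₁ and a₂ are Λ-periodic and are determined by H₀, β₀ and κ.

Now average over x with the window ω(x − x₀), where ω(ξ) = Λ⁻¹ max(1 − |ξ|/Λ, 0). It satisfies

$$\sum_k\omega(\xi+k\Lambda)=\frac1\Lambda,\qquad \sum_k(\xi+k\Lambda)\,\omega(\xi+k\Lambda)=0 .$$

The average therefore replaces a periodic function by its mean, and it annihilates (x − x₀)a₂(x). The mean of −S⁰_{iz} is the single-frequency part of p_i. Denoting the window average by a bar, we obtain for i = x, z

$$\bar t_i(\mathbf r_0)=p_i(H_0,\beta_0)+\alpha_i(H_0,\beta_0)\,g_x+O(M\mu^2),\qquad |\alpha_i|\le CM(1+\lambda/H_0).\tag{S9}$$

Pair **r**₀ with its image **r**₀\* under x̃ ↦ −x̃. The two points share H₀, β₀ and μ. Their values of g_x sum to 2 sin(θ/2) ∂H/∂ỹ = O(δ²). The α_i terms of the pair are therefore O(Mμ²) in total.

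When μ > c₁ we use instead the bound |t̄_i| + |p_i| ≤ CM from (S2). In all cases,

$$\Big|\tfrac12\big[\bar t_i(\mathbf r_0)+\bar t_i(\mathbf r_0^*)\big]-p_i(H_0,\beta_0)\Big|\le CM\min(1,\mu^2),\qquad i=x,z.\tag{S10}$$

Without any cancellation, (S8) gives for all three components

$$|\bar t_i(\mathbf r_0)-p_i(H_0,\beta_0)|\le CM\min(1,\mu),\tag{S11}$$

where p_y = 0 by reflection symmetry.

*5. Summation, and proof of Eq. (4).* For H ≥ d we have ΣM ≤ CH⁻³. At T > 0, λ/H is bounded over all Matsubara terms, so μ ≤ Cδ. At T = 0 we split the frequency integral at κH = δ. The results are

$$\Sigma\, M\min(1,\mu^2)\le \frac{C}{H^3}\begin{cases}\delta^2,&T>0,\\ \delta,&T=0,\end{cases}\qquad
\Sigma\, M\min(1,\mu)\le \frac{C}{H^3}\begin{cases}\delta,&T>0,\\ \delta\ln(2+1/\delta),&T=0.\end{cases}\tag{S12}$$

From here on, t and p are summed over frequency.

Enclose the body by a surface consisting of z = H(**r**)/2 for r ≤ R/4, its horizontal continuation to r = 2R, and a cylinder closed at z = 3R. All but the first piece lie at a distance of order R from both bodies. By (S2), they contribute O(1/R) to the force and O(1) to the torque.

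On the first piece the force is ∫t_i d²r and the torque is ∫(y t_x − x t_y) d²r. The window is even and has unit integral. Replacing t by t̄ therefore changes these integrals only through a strip of width 2Λ at r = R/4, where t = O(R⁻³). This change is smaller than the errors just found.

We have r dr ≤ R dH. By (S10) and (S12), replacing t̄_i by p_i changes the force at T > 0 by at most

$$CR\int_d^\infty H^{-3}\big(\theta^2+H/R\big)\,dH\le C(1+R\theta^2).$$

At T = 0, δ replaces δ², and the bound is C(R^(1/2) + R|θ|).

For the torque, the lever arm is at most √(2RH). By (S11) and (S12), the error at T > 0 is at most

$$CR\int_d^\infty\sqrt{RH}\,H^{-3}\big(|\theta|+\sqrt{H/R}\big)\,dH\le C(R+R^{3/2}|\theta|).$$

At T = 0 there is an extra factor ln R, because δ ≥ √(d/R). Replacing the lever arm y by ỹ costs O(R^(3/2)|θ|).

It remains to replace the sphere by the paraboloid of Eq. (3). Apply (S7) to a small constant lateral displacement of the upper grating, interpolated across the gap by η. Together with (S2), this gives

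$$|p_i|\le CH^{-3},\qquad |\partial_\beta p_i|\le CH^{-4}.\tag{S13}$$

With h = H − d, the sphere has r = √(2Rh − h²) and r dr = (R − h) dh. Three changes turn the force integral into Eq. (3):

- Replacing R − h by R costs C∫hH⁻³ dh = O(1).
- Replacing r by √(2Rh) changes r by at most Ch^(3/2)R^(−1/2). By (S13), this costs O(R^(1/2)|θ|), which is O(1 + Rθ²).
- Extending the integral to h = ∞ costs O(1/R).

For the torque, the same changes cost O(R^(1/2) + R|θ|). Renaming ỹ as y completes the proof of Eq. (4).

If Eq. (2) holds only for r ≤ L, use (S10) for r₀ ≤ L/2. There ℓ ≤ 2c₁L, so step 3 still applies. For r₀ > L/2 use (S2). That region contributes at most CR∫H⁻³ dH over H ≥ L²/8R, which is O(R³/L⁴).

*6. Equations (6) and (7).* Equation (1) gives ∂_β p_z = ∂_H p_x. Hence both ∂_ϑ𝓕_z and ∂_d𝒯 equal ∫y ∂_H p_x d²r. Along the arguments in Eq. (3),

$$y\,\partial_Hp_x=R\,\frac{dp_x}{dy}-R\vartheta\,\partial_\beta p_x .$$

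The first term integrates to zero, and (S13) justifies differentiation under the integral. This proves Eq. (6).

For Eq. (7), insert in Eq. (5) the two formulas

$$(d+s)^{-\nu-1}=\frac1{\Gamma(\nu+1)}\int_0^\infty k^\nu e^{-k(d+s)}dk,\qquad \int_0^\infty e^{-ks}J_0(\xi\sqrt s)\,ds=\frac{e^{-\xi^2/4k}}k,$$

and set t = kd. The inequality in Eq. (7) is Jensen's inequality for the gamma distribution, under which 1/t has mean 1/(ν − 1).

*7. Flat gratings.* Steps 3 and 4 apply to infinite flat gratings with **g** = 0 and δ = |θ|. They give

$$\bar t_z=p_z\big(H,\beta(\mathbf r_0)\big)+O(\theta^2H^{-3})$$

uniformly for H ≥ d, with |θ| in place of θ² at T = 0. For θ ≠ 0, the shift β(**r**₀) is uniformly distributed modulo Λ over the plane. Averaging over the plane and integrating over H from d to ∞ proves Eq. (8).

For the cylinders, use the plane z = d/2 out to r = 2a, closed by a surface at a distance of order a from both bodies. By (S2), everything outside the disc r ≤ a of this plane contributes O(a²) to the torque.

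For r < a, compare with the infinite rotated gratings. Use (S5) with ℓ = (a − r)/2, or (S2) when ℓ < d. At each frequency the two stresses differ by at most

$$CM(d)\min\big\{1,(d+\lambda)^2/(a-r)^2\big\}.$$

The resulting error in the torque is at most Ca² Σ M(d) min(a, d + λ). This is O(a²) at T > 0 and O(a² ln a) at T = 0.

Next apply the window average, which costs O(a²) at the edge. Equations (S11) and (S12) then give

$$\tau=\int_{r\le a}y\,p_x(d,b+\vartheta y)\,d^2r+O(a^2+a^3|\theta|).$$

At T = 0 the error carries a factor ln a, because |θ| ln(2 + 1/|θ|) ≤ C(|θ| + 1/a) ln a.

The integral equals −∂_ϑ ∫U(d, b + ϑy) d²r. Finally,

$$\int_{r\le a}e^{iq\vartheta y}\,d^2r=2\pi a^2\,\frac{J_1(q\vartheta a)}{q\vartheta a},\qquad \frac{d}{d\xi}\frac{J_1(\xi)}{\xi}=-\frac{J_2(\xi)}{\xi},$$

which yields Eq. (9).
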